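\documentclass[aps,pre,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Wad}{\widetilde{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title{Minimal work principle: an exact criterion and a macroscopic counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal work principle compares all ways of driving a thermally isolated equilibrium system along a given path of Hamiltonians, and asserts that the adiabatically slow one costs the least work. For finite quantum systems it is known to hold if no levels cross, and to fail in some examples where they do. We find the necessary and sufficient condition for analytic paths in any finite dimension. The principle holds if and only if no two levels linked by the Lie algebra of the path end in the reverse of their initial order. If the condition fails, the adiabatic work is undercut by a fixed amount under any prescribed speed limit. We also show that a system can obey the principle at every finite size and violate it macroscopically. For a ferromagnet of $n$ spins with a rotating easy axis, all uniform processes with durations between a constant and an exponential in $n$ cost extensively more work than a fast process. This violation survives every weak few-body perturbation.
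\end{abstract}

\maketitle

\section{Introduction}

Some formulations of the second law refer only to work, and so keep their meaning for a finite quantum system. Thomson's formulation, which forbids the extraction of work from equilibrium by a cyclic process, is a general theorem \cite{passive}. The minimal work principle, by which the slowest realization of a thermally isolated process is the cheapest, is not. Allahverdyan and Nieuwenhuizen \cite{AN} established two facts about it:
\begin{itemize}
\item The principle holds if the adiabatic energy levels do not cross.
\item It fails for certain two-level systems with a crossing.
\end{itemize}
They argued perturbatively that a crossing in a many-level system acts in the same way. They left open the passage to large systems, and asked for an explicit macroscopic counterexample.

The absence of crossings has remained the working hypothesis in later refinements, which concern inner friction \cite{plastina}, work fluctuations \cite{xiao}, and fluctuation theorems for the excess work \cite{steimetz}. Classical systems were treated in Ref.~\cite{ANcl}. However, the hypothesis is violated in most models with symmetries, and the principle has been seen numerically to survive crossings in spin chains \cite{sajitha}. To our knowledge, no condition that is both necessary and sufficient has been given. For large systems, Ref.~\cite{gge} found that the principle can fail for free fermions described by generalized Gibbs ensembles. That failure relies on conservation laws, just as the failure for many independent two-level systems relies on exact crossings.

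Our first purpose is to give the exact criterion (Theorem 1). It allows arbitrary degeneracies, symmetries and multiple crossings, and its sufficiency part contains the theorem of Ref.~\cite{AN}. The main difficulty is necessity. The levels that exchange their order may be coupled only through other levels, whose excitation costs work, and the only available control is the speed along the path. This distinguishes the problem from work extraction with a freely chosen Hamiltonian in a Lie algebra \cite{sugimoto}.

Our second purpose is to give an interacting macroscopic counterexample that requires no conservation law and no exact crossing (Theorem 2).

Section \ref{setup} fixes the setting, and section \ref{principle} states the criterion. Sufficiency is proved in section \ref{finite}, and necessity in section \ref{crossing}, which also contains examples. Section \ref{macro} treats the macroscopic system. One estimate is deferred to the Appendix.

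\section{The setup.}
\label{setup}

\subsection{Paths and their realizations.}

We put $\hbar=1$. A \emph{path} is a family of Hermitian $N\times N$ matrices
\begin{equation}
H(s)=\sum_a\ep_a(s)P_a(s),\qquad 0\le s\le1 ,
\end{equation}
where the $P_a(s)$ are mutually orthogonal projectors, of any rank, that sum to the identity. We call the path \emph{regular} if $\ep_a$ and $P_a$ are twice continuously differentiable and any two different levels $\ep_a$, $\ep_b$ coincide at only finitely many $s$. Smooth paths without crossings are regular. By Rellich's theorem, so is every real-analytic path, with analytic $\ep_a$ and $P_a$ \cite{katobook}. The label $a$ follows its level smoothly through the crossings. We write $P_a=P_a(0)$.

A \emph{realization} is a continuously differentiable function $s(t)$ with $s(0)=0$, $s(\tau)=1$ and $\dot s>0$. If $U$ is the propagator of $H(s(t))$ and $\rho$ is the initial state, the work is
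\begin{equation}
W=\tr[H(1)U\rho U^\dagger]-\tr[H(0)\rho].
\end{equation}

\subsection{Initial state.}

We take
\begin{equation}
\rho=\sum_ap_aP_a,\qquad p_a=f(\ep_a(0)),
\label{state}
\end{equation}
with $f$ non-increasing. This covers the Gibbs state at any temperature $T=1/\beta\ge0$.

\subsection{The adiabatic frame.}

Kato's transport $K(s)$ is defined by $K'=AK$ and $K(0)=1$, where $A=\sum_aP_a'(s)P_a(s)$ \cite{kato}. It is unitary and satisfies $P_a(s)=K(s)P_aK(s)^\dagger$. Put
\begin{equation}
h(s)=K^\dagger HK=\sum_a\ep_a(s)P_a,\qquad B(s)=K^\dagger AK=K^\dagger K' .
\end{equation}
The matrix $B$ is anti-Hermitian and off-diagonal, $P_aBP_a=0$. Throughout, ``diagonal'' and ``off-diagonal'' refer to the blocks defined by the $P_a$.

Let $t(s)$ be the inverse of $s(t)$. The Schr\"odinger equation gives $U=K(1)D(1)Y(1)$, where
\begin{equation}
D(s)=\exp\Big[-i\int_0^sh(u)\,t'(u)\,\dd u\Big],\qquad
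Y'=-D^\dagger BD\,Y,\qquad Y(0)=1 .
\label{Y}
\end{equation}
The realization thus enters only through the dynamical phases $D(s)$.

When a fixed realization is slowed down homogeneously, these phases oscillate rapidly and $Y(1)\to1$. This is the adiabatic theorem, which permits finitely many crossings \cite{bornfock,kato}. The adiabatic work is therefore $\Wad=\tr\{[h(1)-h(0)]\rho\}$. Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. Unitarity gives $\sum_a\|P_aYP_b\|_2^2=\tr P_b$, and hence
\begin{equation}
W-\Wad=Q(Y(1)),\qquad
Q(X)\equiv\sum_{a\ne b}[\ep_a(1)-\ep_b(1)]\,p_b\,\|P_aXP_b\|_2^2 .
\label{Q}
\end{equation}

\section{The minimal work principle.}
\label{principle}

We say that the principle holds for a path if $W\ge\Wad$ for all its realizations.

Let $\g$ be the real Lie algebra generated by the matrices $iH(s)$, $0\le s\le1$. Let $\g_{\mathbb C}$ be its complex span and $G$ its connected group. Two levels $a\ne b$ are called \emph{linked} if $P_aXP_b\ne0$ for some $X\in\g$.

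\medskip
\noindent\textbf{Theorem 1.} \emph{Consider the condition}
\begin{equation}
[\ep_a(1)-\ep_b(1)]\,(p_b-p_a)\ge0\quad\text{for all linked pairs }a,b .
\label{C}
\end{equation}
\begin{itemize}
\item \emph{If the path is regular and (\ref{C}) holds, then $W\ge\Wad$ for every realization.}
\item \emph{If the path is analytic and (\ref{C}) fails, there is a $\Delta>0$ with the following property. For every $v>0$, some infinitely differentiable realization with $0<\dot s\le v$ has $W\le\Wad-\Delta$.}
\end{itemize}
\emph{Thus, for analytic paths, (\ref{C}) is necessary and sufficient for the minimal work principle.}
\medskip

Three remarks explain the statement.

\paragraph{}
For a Gibbs state with $0<T<\infty$, condition (\ref{C}) reads
\begin{equation}
[\ep_a(0)-\ep_b(0)]\,[\ep_a(1)-\ep_b(1)]\ge0\quad\text{for all linked pairs.}
\label{CG}
\end{equation}
For an analytic path the validity of the principle is therefore the same at all such temperatures, and for both directions of traversal.

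\paragraph{}
The condition can be checked without solving the time-dependent problem. For example, if $H(s)=H_0+sH_1$, then $\g$ is spanned by finitely many nested commutators of $iH_0$ and $iH_1$.

\paragraph{}
The second part does not contradict the adiabatic theorem. The realizations for different $v$ are not rescalings of one profile.

\section{Finite systems: proof of the principle.}
\label{finite}

We first show that the adiabatic transport stays in $G$. From $H=KhK^\dagger$ we get $H'=\sum_a\ep_a'P_a(s)+[A,H]$, and so
\begin{equation}
P_a(s)H'P_b(s)=(\ep_b-\ep_a)\,P_a(s)AP_b(s),\qquad a\neq b .
\label{HF}
\end{equation}
Fix an $s$ with no crossing. Choose a polynomial $\Phi$ with $\Phi(0)=0$ and $\Phi(\omega)=-1/\omega$ at all non-zero differences $\omega=\ep_a(s)-\ep_b(s)$. Then $A=\Phi({\rm ad}_H)H'$, where ${\rm ad}_H=[H,\cdot\,]$. Thus $A\in\g_{\mathbb C}$, and since $A$ is anti-Hermitian, $A\in\g$. By continuity this holds at the crossings too. It follows that
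\begin{equation}
K(s)\in G,\qquad ih(s)\in\g,\qquad B(s)\in\g .
\label{inG}
\end{equation}
Also $U\in G$, so that $g=K(1)^\dagger U\in G$.

Being a subalgebra of $\mathfrak u(N)$, $\g$ is the sum of its center and a compact semisimple algebra. Let $\mathfrak t$ be a maximal abelian subalgebra of $\g$ containing all $ih(s)$. Put $y=h(1)$, and let $-x$ be the Hilbert--Schmidt projection of $\rho$ onto $i\g$. Since $g^\dagger yg\in i\g$,
\begin{equation}
W-\Wad=\tr[y\,g\rho g^\dagger]-\tr[y\rho]=\tr[yx]-\tr[y\,gxg^\dagger].
\label{xy}
\end{equation}
Each $P_a$ is a polynomial in $h(s)$ at any $s$ without a crossing, so $\mathfrak t$ commutes with $\rho$. The projection onto $i\g$ commutes with the adjoint action of $\g$, so $\mathfrak t$ also commutes with $x$. By maximality, $x\in i\mathfrak t$.

Let $\alpha$ be a root and $E\in\g_{\mathbb C}$ a root vector, so that $[z,E]=\alpha(z)E$ for $z\in i\mathfrak t$. Because $[E,E^\dagger]\in i\g$,
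\begin{equation}
\alpha(x)\|E\|_2^2=\tr\big(x[E,E^\dagger]\big)=-\tr\big(\rho[E,E^\dagger]\big)
=\sum_{a\ne b}(p_b-p_a)\|P_aEP_b\|_2^2 .
\end{equation}
Whenever $P_aEP_b\ne0$ in this sum, the pair $a,b$ is linked and $\alpha(y)=\ep_a(1)-\ep_b(1)$. Condition (\ref{C}) therefore gives $\alpha(x)\alpha(y)\ge0$ for every root. Consequently any closed Weyl chamber containing $x+y$ contains both $x$ and $y$.

We now use two standard results.
\begin{itemize}
\item Kostant's convexity theorem \cite{kostant}: for $x\in i\mathfrak t$ and $g\in G$, the orthogonal projection of $gxg^\dagger$ onto $i\mathfrak t$ lies in the convex hull of the Weyl orbit of $x$.
\item If $x$ and $y$ lie in one closed chamber, then $\tr[yx']\le\tr[yx]$ for every $x'$ in the Weyl orbit of $x$ \cite{hall}.
\end{itemize}
Together they give $\tr[y\,gxg^\dagger]\le\tr[yx]$. By Eq.~(\ref{xy}), $W\ge\Wad$, which proves the first part of Theorem 1.

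\section{Level crossing: proof of the converse.}
\label{crossing}

Let the path now be analytic, so that $K$ and $B$ are analytic as well. We must drive a transition between two linked levels while suppressing all transitions that cost work.

That dynamical phases decide whether an evolution is adiabatic, and that resonant driving can spoil adiabaticity, is known \cite{wang,amin}. The way we cancel unwanted terms is that of concatenated dynamical decoupling \cite{cdd}, and is close to Sussmann's use of symmetries in local controllability \cite{sussmann}. All steps are proved below.

\subsection{The speed controls the phases.}

Let $\mathfrak a$ be the real span of the matrices $h(s)$, and let $\cD$ be the closure of the group $\exp(i\mathfrak a)$. It is a torus, and its elements have the form $D=\sum_ad_aP_a$.

\medskip
\noindent\textbf{Lemma 1.} \emph{Let $D_*(s)\in\cD$ be piecewise constant, and let $Y_*$ solve $Y_*'=-D_*^\dagger BD_*Y_*$ with $Y_*(0)=1$. For every $v>0$ there are infinitely differentiable realizations with $0<\dot s\le v$ whose $Y(1)$ is arbitrarily close to $Y_*(1)$.}
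\medskip

\noindent\emph{Proof.} For an open interval $I$, consider the matrices $\exp[-i\int_Ih\varphi\,\dd s]$, with $\varphi\ge0$ smooth and compactly supported in $I$. They form a semigroup in the compact group $\cD$, so their closure is a group. Concentrating $\varphi$ near a point shows that this group contains $e^{-ith(s)}$ for all $s\in I$ and $t\geq 0$. By analyticity the $h(s)$ with $s\in I$ span $\mathfrak a$. Hence the closure is all of $\cD$.

Divide $[0,1]$ into cells of length at most $\ell$ on which $D_*$ is constant. Put $t'(s)=1/v+\sum_j\varphi_j(s)$, where $\varphi_j\ge0$ is supported in the initial fraction $\eta$ of cell $j$. By the previous paragraph, the $\varphi_j$ can be chosen one after another so that $\|D-D_*\|\le\eta$ at the end of each initial fraction. In the rest of the cell, $D$ moves by at most $\ell\max\|h\|/v$. Duhamel's formula then gives
\begin{equation}
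\|Y(1)-Y_*(1)\|\le2\max\|B\|\int_0^1\|D-D_*\|\,\dd s
\le2\max\|B\|\,\big(3\eta+\ell\max\|h\|/v\big).
\end{equation}
This is as small as we wish. $\square$

Conjugation by $D\in\cD$ multiplies the block $P_aXP_b$ by the character $\chi_{ab}(D)=d_a\bar d_b$. Two characters $\chi_{ab}$ and $\chi_{cd}$ coincide exactly when $\ep_a-\ep_b\equiv\ep_c-\ep_d$ as functions of $s$. Characters of a torus are labelled by integer vectors, and finitely many distinct integer vectors stay distinct modulo a large prime $L$. We fix such an $L$, so that distinct $\chi_{ab}$ stay distinct on the finite group
\begin{equation}
\cF=\{D\in\cD:\ D^L=1\}.
\end{equation}
In particular $\chi_{ab}$ is non-trivial on $\cF$ for $a\ne b$, and so
\begin{equation}
\sum_{D\in\cF}DXD^\dagger=0\quad\text{for off-diagonal }X .
\label{avg}
\end{equation}

\subsection{Sequences of phases.}

For $D\in\cD$ define the \emph{step}
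\begin{equation}
u_D=\exp\big[-\delta\,(\partial_s+D^\dagger B(s)D)\big].
\end{equation}
This is a formal power series in $\delta$. Its coefficients are differential operators acting on analytic vector functions $\psi(s)$, $0<s<1$.

Let $Y_D(s,s')$ be the propagator of Eq.~(\ref{Y}) with constant phase $D$. The function $\Psi=Y_D(s,s-\delta)\psi(s-\delta)$ obeys $\partial_\delta\Psi=-(\partial_s+D^\dagger BD)\Psi$, so its Taylor series in $\delta$ is $u_D\psi$. A product of steps $w=u_{D_M}\cdots u_{D_1}$, which we call a \emph{word}, therefore acts as
\begin{equation}
(w\psi)(s)=Y_w(s,\delta)\,\psi(s-M\delta).
\label{word}
\end{equation}
Here $Y_w$ is the propagator over $[s-M\delta,s]$ when the phases $D_1,\dots,D_M$ are applied in turn, each on an interval of length $\delta$. The empty word is allowed.

Let $\Gamma$ be the group generated by the steps. Conjugation by an element of $\cD$ maps steps to steps, and so preserves both $\Gamma$ and the set of words. An inverse step would mean moving backwards along the path, which is forbidden. The next lemma shows that inverse steps can nevertheless be simulated.

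\medskip
\noindent\textbf{Lemma 2.} \emph{For every $\gamma\in\Gamma$ and $k\ge1$ there are a word $w$ and a diagonal series $\nu=1+O(\delta)$ such that $w=\gamma\nu+O(\delta^{k+1})$.}
\medskip

\noindent\emph{Proof.} We calculate modulo $\delta^{k+1}$. First we move all inverses to the right, by a classical argument for nilpotent groups \cite{neumann}. Given words $x_0$ and $y_0$, put $x_{j+1}=x_jy_j$ and $y_{j+1}=y_jx_j$. Then
\begin{equation}
x_{j+1}-y_{j+1}=[x_j-1,\,y_j-x_j].
\end{equation}
By induction $x_j-y_j=O(\delta^{j+1})$, and so $x_k=y_k$. Now $x_k=x_0x'$ and $y_k=y_0y'$ for some words $x'$, $y'$. Therefore $y_0^{-1}x_0=y'x'^{-1}$. Repeated use of this rule brings $\gamma$ to the form $xy^{-1}$, with words $x$ and $y$.

Next we extend $y$ to a diagonal word. Let $y_{\rm d}=1+O(\delta)$ be the diagonal part of $y$, and let the off-diagonal part be $\delta^jX+O(\delta^{j+1})$ with $j\ge1$. By Eq.~(\ref{avg}),
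\begin{equation}
\prod_{D\in\cF}DyD^\dagger
=y_{\rm d}^{|\cF|}+\delta^j\sum_{D\in\cF}DXD^\dagger+O(\delta^{j+1})
=y_{\rm d}^{|\cF|}+O(\delta^{j+1}).
\end{equation}
If the factor with $D=1$ is placed leftmost, this is a word of the form $yz$, and its off-diagonal part is of higher order than that of $y$. After at most $k$ repetitions we have a word $z$ for which $\nu=yz$ is diagonal. Then $w=xz=\gamma\nu$. $\square$

\subsection{Every linked pair can be addressed.}

For $k\ge1$, let $\cZ_k$ be the set of anti-Hermitian analytic matrix functions $Z(s)$ for which some $\gamma\in\Gamma$ has the form
\begin{equation}
\gamma=1+\delta^kZ+O(\delta^{k+1}).
\label{lead}
\end{equation}
Taking products and inverses shows that $\cZ_k$ is an additive group. It is also invariant under conjugation by $\cD$.

\medskip
\noindent\textbf{Lemma 3.} \emph{If $a$ and $b$ are linked, there are $k\ge1$ and $Z\in\cZ_k$ with $P_aZ(\tfrac12)P_b\ne0$.}
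\medskip

\noindent\emph{Proof.} The group commutator of $1+\delta^jX+\dots$ and $1+\delta^kZ+\dots$ is $1+\delta^{j+k}[X,Z]+\dots$. We apply this to two elements of the form (\ref{lead}), and then to one such element and $u_1^{-1}=1+\delta(\partial_s+B)+\dots$. We also expand $u_Du_1^{-1}$. The results are
\begin{equation}
[\cZ_j,\cZ_k]\subset\cZ_{j+k},\qquad
Z'+[B,Z]\in\cZ_{k+1}\ \text{ for }Z\in\cZ_k,\qquad
B-D^\dagger BD\in\cZ_1 .
\label{rules}
\end{equation}
Let $\cZ$ be the real span of all the $\cZ_k$. By the first relation it is a Lie algebra. Averaging the third relation over $\cF$ gives $B\in\cZ$. The second relation then shows that $\cZ$ is closed under differentiation.

Hence $\mathfrak z=\{Z(\frac12):Z\in\cZ\}$ is a Lie algebra containing all derivatives of $B$ at $s=\frac12$. By analyticity it contains every $B(s)$. It is invariant under $\cD$, so $[i\mathfrak a,\mathfrak z]\subset\mathfrak z$, and $\mathfrak k=\mathfrak z+i\mathfrak a$ is a Lie algebra too.

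Since $K'=KB$, the matrix $K(s)$ lies in the connected group of $\mathfrak k$. Thus $iH=K(ih)K^\dagger\in\mathfrak k$, and so $\g\subset\mathfrak k$. The elements of $\mathfrak a$ are diagonal. If $a$ and $b$ are linked, some element of $\mathfrak z$ must therefore have a non-zero $(a,b)$ block. The lemma follows, because the sets $\cZ_k$ span $\cZ$. $\square$

\subsection{A process cheaper than the adiabatic one.}

Suppose that (\ref{C}) fails for the linked pair $a,b$. Put $\Omega(s)=\ep_a(s)-\ep_b(s)$, so that $\Omega(1)(p_b-p_a)<0$. Take $k$ and $Z$ from Lemma 3, and write $X=Z(\frac12)$. By orthogonality of characters, the matrix
\begin{equation}
X^\Omega=\frac2{|\cF|}\sum_{D\in\cF}{\rm Re}\,\chi_{ab}(D)\;DXD^\dagger
\label{filter}
\end{equation}
consists of exactly those blocks $P_cXP_d$ for which $\ep_c-\ep_d\equiv\pm\Omega$. Since $X$ is anti-Hermitian, the form $Q$ of Eq.~(\ref{Q}) takes the value
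\begin{equation}
Q(X^\Omega)=\Omega(1)\sum_{c,d:\ \ep_c-\ep_d\equiv\Omega}(p_d-p_c)\,\|P_cXP_d\|_2^2 .
\end{equation}
By Eq.~(\ref{state}), each $p_d-p_c$ in this sum is zero or has the sign of $\Omega(0)$. The term $(c,d)=(a,b)$ gives a strictly negative contribution, so no term gives a positive one. Thus $Q(X^\Omega)<0$.

We replace the coefficients in Eq.~(\ref{filter}) by nearby rationals and clear the denominators. This produces an integer combination $\hat Z$ of the functions $DZD^\dagger$, so that
\begin{equation}
\hat Z\in\cZ_k,\qquad Q(\hat Z(\tfrac12))<0 .
\end{equation}
By Lemma 2 there is a word $w=(1+\delta^k\hat Z)\nu+O(\delta^{k+1})$, with $\nu=1+O(\delta)$ diagonal. Apply both sides to constant vectors and use Eq.~(\ref{word}). For $c\ne d$ this gives
\begin{equation}
P_cY_w(\tfrac12,\delta)P_d=\delta^kP_c\hat Z(\tfrac12)P_d+O(\delta^{k+1}).
\end{equation}
The left side is an analytic function of $\delta$, so the remainder is now an ordinary Taylor remainder. As $Q$ involves only off-diagonal blocks,
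\begin{equation}
Q(Y_w(\tfrac12,\delta))=\delta^{2k}Q(\hat Z(\tfrac12))+O(\delta^{2k+1}).
\end{equation}
Fix $\delta>0$ so small that $M\delta<\frac12$ and this number is negative. Call the number $-2\Delta$.

On $[\frac12-M\delta,\frac12]$, let $D_*(s)$ follow the phases of $w$. Divide the rest of $[0,1]$ into cells of length of order $\ell$. In each cell let $D_*$ run once through $\cF$, spending equal lengths at each element. By Eq.~(\ref{avg}), the propagator of such a cell is $1+O(\ell^2)$. Hence $Y_*(1)\to Y_w(\frac12,\delta)$ as $\ell\to0$.

Lemma 1 and Eq.~(\ref{Q}) now give, for every $v>0$, a realization with $\dot s\le v$ and $W-\Wad\le-\Delta$. The number $\Delta$ does not depend on $v$. This completes the proof of Theorem 1.

\subsection{Examples.}

We take a Gibbs state with $0<T<\infty$. The path is analytic in the first two examples.

\emph{Distinct transition frequencies.} Suppose that the $P_a$ have rank one and that the functions $\ep_a-\ep_b$, $a\ne b$, are all different. Join $a$ and $b$ by an edge if $\langle a,s|H'(s)|b,s\rangle\not\equiv0$. Then two levels are linked exactly when they lie in the same connected component of this graph.

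To see this, note that $\g_{\mathbb C}$ is invariant under all maps $[h(s),\cdot\,]$, and that these maps separate the off-diagonal matrix units $|a\rangle\langle b|$. By Eqs.~(\ref{HF}) and (\ref{inG}), $\g_{\mathbb C}$ contains the unit of every edge. Commutators supply the other units within a component. Conversely, $B$, $K$ and $H$ have no elements between different components.

So the principle holds if and only if no two levels in one component exchange their order. For instance, let level 1 be coupled to levels 2 and 3, which are not coupled to each other. If 2 and 3 exchange their order, the principle fails. This happens although the first-order transition amplitude between the crossing levels vanishes identically, so the reduction to two levels used in Ref.~\cite{AN} does not detect it.

\emph{Free fermions.} Conjugation by $K(s)$ carries $[H(s),\cdot\,]$ on $\g_{\mathbb C}$ to $[h(s),\cdot\,]$. The functions $\ep_a-\ep_b$ of linked pairs are therefore the non-zero analytic eigenvalue branches of $[H(s),\cdot\,]$ on $\g_{\mathbb C}$. Condition (\ref{CG}) says that none of these branches has opposite signs at the two ends. It thus depends only on the path in the abstract Lie algebra.

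Second quantization is an injective homomorphism of Lie algebras. Hence $H(s)=\sum_{ij}m_{ij}(s)c_i^\dagger c_j$ on Fock space obeys the principle if and only if the one-particle matrix $m(s)$ does. All additional crossings of many-body levels are irrelevant.

\emph{Analyticity cannot be replaced by smoothness.} Take three levels with $\ep_1<\ep_2<\ep_3$ at $s=0$ and $\ep_1<\ep_3<\ep_2$ at $s=1$. Choose a smooth $B$ that couples only 1 and 2 for $s<\frac12$, and only 1 and 3 for $s>\frac12$. The commutator of the two couplings links 2 and 3, so (\ref{CG}) fails.

Let $x$ and $y$ be the transition probabilities in the two stages of any realization. After the first stage, level 1 has population $p_1'=p_1-x(p_1-p_2)\ge p_2$. Therefore
\begin{equation}
W-\Wad=x(p_1-p_2)[\ep_2(1)-\ep_1(1)]+y(p_1'-p_3)[\ep_3(1)-\ep_1(1)]\ge0,
\end{equation}
and the principle holds.

\section{Cyclic processes in a macroscopic system.}
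\label{macro}

Theorem 1 concerns the slow limit at fixed size. In thermodynamics the size is taken to infinity first, and the two limits need not commute \cite{polkovnikov}. We now show that their order can decide the validity of the principle.

The mechanism is the hysteresis of a single-domain magnet \cite{stoner}. The stability of extensive energy barriers under static quantum perturbations was established in Refs.~\cite{yin,rakovszky}. Here we need a driven version at positive temperature.

\subsection{The model.}

Consider $n$ spins $\frac12$ with couplings $J_{ij}=J_{ji}\ge0$ and $\sum_jJ_{ij}\le1$. Assume that for some $0<\kappa\le1$
\begin{equation}
2\sum_{i\in\mathcal S,\ j\notin\mathcal S}J_{ij}\ge\kappa|\mathcal S|
\quad\text{for every set $\mathcal S$ of at most $n/2$ spins.}
\label{expander}
\end{equation}
The Curie--Weiss couplings $J_{ij}=1/n$ satisfy this with $\kappa=1$. Expander graphs \cite{hoory} satisfy it with $\kappa$ independent of $n$ and a bounded number of neighbors per spin.

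The easy axis is turned through half a revolution in a constant field $\mu$:
\begin{equation}
H(\theta)=\sum_{i<j}J_{ij}(1-\sigma_i^\theta\sigma_j^\theta)-\mu\sum_i\sigma_i^z+V(\theta),
\qquad\sigma^\theta=\sigma^z\cos\theta+\sigma^x\sin\theta,\qquad0\le\theta\le\pi .
\end{equation}
For $V=0$ the path is cyclic.

Fix $q\ge2$. For a sum $O=\sum_XO_X$ of Hermitian terms, each acting on a non-empty set $X$ of at most $q$ spins, put $\|O\|_\loc=\max_i\sum_{X\ni i}\|O_X\|$. Then $\|O\|\le n\|O\|_\loc$. The perturbation $V$ is any continuously differentiable sum of this kind with $\|V\|_\loc\le\xi$ and $\|\partial_\theta V\|_\loc\le\xi$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $0<\mu\le\kappa/64$, $0<T\le\mu/20$ and $\xi\le\mu/(20q)$. Let the initial state be the Gibbs state of $H(0)$, and let $n$ be so large that $ne^{-\kappa n/(48q)}\le0.01$.}
\begin{itemize}
\item \emph{Every realization of duration $\tau\le\mu/(120q)$ has $W\le0.2\,\mu n$.}
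\item \emph{Every uniform realization $\theta=\pi t/\tau$ with $1/\mu\le\tau\le e^{\kappa n/(48q)}$ has $W\ge1.8\,\mu n$.}
\end{itemize}

\subsection{Fast processes.}

We have $\|H(\theta)\|_\loc\le3$, and therefore $\|[H(\theta),H(0)]\|\le2q\cdot3\cdot3n=18qn$. This bounds the rate of change of the mean value of $H(0)$. Moreover, $H(\pi)-H(0)=V(\pi)-V(0)$. Hence
\begin{equation}
W\le(18q\tau+2\xi)\,n\le(0.15+0.05)\,\mu n .
\end{equation}

\subsection{Slow processes.}

Pass to the frame rotating with $R=\exp(-\frac i2\theta\sum_i\sigma_i^y)$, and let $\langle\cdot\rangle_t$ denote averages in this frame. The evolution is generated by $H_{\rm r}(t)=H_{\rm I}+\Lambda(t)$, where
\begin{equation}
H_{\rm I}=\sum_{i<j}J_{ij}(1-\sigma_i^z\sigma_j^z),\qquad
\Lambda=R^\dagger\Big(V-\mu\sum_i\sigma_i^z\Big)R-\frac\pi{2\tau}\sum_i\sigma_i^y .
\end{equation}
The assumptions give
\begin{equation}
\frac\pi{2\tau}\le1.6\mu,\qquad\|\Lambda\|_\loc\le2.6\mu,\qquad
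\|\partial_\theta\Lambda\|_\loc\le\mu+(q+1)\xi\le1.1\mu .
\label{norms}
\end{equation}
If $m$ is the number of down spins, Eq.~(\ref{expander}) says that $H_{\rm I}\ge\kappa\min(m,n-m)$. We will show that the system does not cross the barrier at $m=n/2$.

Put $\lambda=1/(6q)$. The Appendix proves the operator inequality
\begin{equation}
\partial_xe^{\lambda O}\le2\lambda n\,\|\partial_xO\|_\loc\;e^{\lambda O}
\label{moment}
\end{equation}
for any continuously differentiable family $O(x)$ with $\|O\|_\loc\le3$. We use it three times:
\begin{itemize}
\item to interpolate linearly from $H(0)$ to $H_{\rm r}(0)$ in the initial state;
\item along the evolution, where $\frac{\dd}{\dd t}\langle e^{\lambda H_{\rm r}}\rangle_t=\langle\partial_te^{\lambda H_{\rm r}}\rangle_t$;
\item to interpolate linearly from $H_{\rm r}(t)$ to $H_{\rm I}$ in the state at time $t$.
\end{itemize}
With Eq.~(\ref{norms}) this gives, for all $t\le\tau$,
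\begin{equation}
\ln\langle e^{\lambda H_{\rm I}}\rangle_t\le\ln\langle e^{\lambda H(0)}\rangle_0+2\lambda n\,(1.6+1.1\pi+2.6)\,\mu .
\label{chain}
\end{equation}

Let $E(\beta)$ be the equilibrium energy of $H(0)$. The entropy is at most $n\ln2$, and the free energy is at most the energy of the state with all spins up. Therefore
\begin{equation}
E(\beta)\le(-\mu+\xi+\beta^{-1}\ln2)\,n .
\label{Ei}
\end{equation}
It follows that $\ln\langle e^{\lambda H(0)}\rangle_0=\int_{\beta-\lambda}^\beta E(\beta')\,\dd\beta'\le\lambda n\mu/20$. The right side of Eq.~(\ref{chain}) is thus at most $16\lambda\mu n\le\lambda\kappa n/4$.

Let $\Pi_{\rm b}$ project onto the barrier region $|m-n/2|\le q$, where $H_{\rm I}\ge\kappa(n/2-q)$. Markov's inequality gives
\begin{equation}
\langle\Pi_{\rm b}\rangle_t\le e^{\lambda\kappa q-\lambda\kappa n/4}\le2e^{-\kappa n/(24q)} .
\end{equation}
Let $\Pi$ project onto $m<n/2$. It commutes with $H_{\rm I}$, and $\Lambda$ changes $m$ by at most $q$. Hence $[H_{\rm r},\Pi]=\Pi_{\rm b}[\Lambda,\Pi]\Pi_{\rm b}$, and
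\begin{equation}
|\langle\Pi\rangle_\tau-\langle\Pi\rangle_0|\le\int_0^\tau2\|\Lambda\|\,\langle\Pi_{\rm b}\rangle_t\,\dd t
\le n\tau e^{-\kappa n/(24q)}\le0.01 .
\label{stay}
\end{equation}

It remains to convert this into a bound on the work. Since $\sum_i\sigma_i^z=n-2m$ and $\kappa\ge2\mu$, a separate check of the cases $m<n/2$ and $m\ge n/2$ gives
\begin{equation}
H_{\rm I}\mp\mu\sum_i\sigma_i^z\ \ge\ \mp\mu n\,(2\Pi-1).
\end{equation}
Up to the perturbation, the left side is $H(0)$ for the upper sign and $R^\dagger H(\pi)R$ for the lower sign. The initial and final energies therefore satisfy
\begin{equation}
E_{\rm i}\ge-\mu n(2\langle\Pi\rangle_0-1)-\xi n,\qquad
E_{\rm f}\ge\mu n(2\langle\Pi\rangle_\tau-1)-\xi n .
\end{equation}
Adding these and using Eq.~(\ref{stay}), we get $E_{\rm f}+E_{\rm i}\ge-2\xi n-0.02\mu n$. Finally, Eq.~(\ref{Ei}) gives
\begin{equation}
W=(E_{\rm f}+E_{\rm i})-2E_{\rm i}\ge(2\mu-4\xi-2T\ln2-0.02\mu)\,n\ge1.8\,\mu n .
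\end{equation}
This proves Theorem 2.

\subsection{The order of the limits.}

Take the Curie--Weiss couplings and $V=0$. The Hilbert space splits into irreducible spin multiplets, each invariant under all $H(\theta)$. Within a multiplet, $R^\dagger H(\theta)R$ is tridiagonal in the $z$ basis. For $0<\theta<\pi$ its off-diagonal entries are non-zero, so its spectrum is simple.

Two linked levels must occur in a common multiplet, and hence do not cross for $0<\theta<\pi$. By Theorem 1 the principle holds exactly, for every $n$. The sudden limit has $W=0$, so $\Wad\le0$, while Thomson's formulation gives $\Wad\ge0$. For uniform realizations we conclude that
\begin{equation}
\lim_{n\to\infty}\,\lim_{\tau\to\infty}\frac Wn=0,
\qquad\text{whereas}\qquad
\liminf_{\tau\to\infty}\,\liminf_{n\to\infty}\frac Wn\ge1.8\,\mu .
\end{equation}
With the thermodynamic order of limits, a fast process of fixed duration saves at least $1.6\mu$ per spin over the slow one. The symmetry of this particular model is not responsible, because Theorem 2 allows an arbitrary weak $V$.

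\section{Conclusion.}

For an analytic path in finite dimension, the minimal work principle holds exactly when linked levels keep their order. Crossings between levels that are not linked are harmless. A single exchange of linked levels with unequal populations is enough for a violation, however indirect their coupling and however low the speed limit.

For a macroscopic system, validity at every finite size is not sufficient. An extensive barrier can make the slow process more expensive than a fast one by an extensive amount, for exponentially long durations and for all weak few-body perturbations.

The results have definite limits. The violating realizations of Theorem 1 have non-uniform speed, and the proof bounds neither their duration nor the size of $\Delta$. Theorem 2 uses the expansion property (\ref{expander}), which fails for short-range interactions on finite-dimensional lattices. We make no claim about the principle for such lattices when the thermodynamic limit is taken first.

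\appendix

\section{Exponential moments of few-body operators.}

We prove Eq.~(\ref{moment}) with a standard commutator estimate; see, e.g., Ref.~\cite{arad}. Let $C_X$ be one term of $\partial_xO$. After $j-1$ commutators with terms of $O$, the result acts on at most $jq$ spins. The next commutator, summed over the terms of $O$, increases the total norm by a factor of at most $2\cdot3\cdot jq$. Thus
\begin{equation}
\|{\rm ad}_O^{\,j}\,C_X\|\le(6q)^j\,j!\,\|C_X\| .
\end{equation}
For $|u|\le\lambda/2=1/(12q)$, summing the commutator series gives $\|e^{uO}C_Xe^{-uO}\|\le2\|C_X\|$. Duhamel's formula can be written as
\begin{equation}
\partial_xe^{\lambda O}=e^{\lambda O/2}\left[\int_{-\lambda/2}^{\lambda/2}e^{uO}(\partial_xO)\,e^{-uO}\,\dd u\right]e^{\lambda O/2}.
\end{equation}
The operator in brackets is Hermitian, and its norm is at most $2\lambda\sum_X\|C_X\|\le2\lambda n\|\partial_xO\|_\loc$. This gives Eq.~(\ref{moment}).

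\end{document}
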